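\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mixt}{Mixt}
\DeclareMathOperator{\nb}{ne}
\DeclareMathOperator{\cl}{cl}

\title{Mixtures of Discrete Graphical Models on Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the dimensions of mixtures of discrete graphical models whose graph has at least three maximal cliques. We show that their second secant varieties are never defective, which answers a question of Alexandr, Coons and Sturma. We then allow any number of components. If every variable has at least $q$ states, the mixture has the expected dimension up to a fraction $(1-1/q)^2-o(1)$ of the number of components permitted by a parameter count. The error term tends to zero as that number grows, uniformly over all graphs, and the constant is optimal for every $q$. Finally, we deduce generic identifiability.
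\end{abstract}

\section{Introduction}

An undirected graph $G$ specifies a family $\M_G$ of joint distributions for random variables attached to its nodes, namely those that factor over the cliques of $G$ \cite{Lau,Sul}. If a sample comes from $r$ unobserved groups, each described by such a distribution, one is led to the mixture model
\[
\Mixt^r(\M_G)=\Big\{\pi_1p_1+\dots+\pi_rp_r : p_j\in\M_G,\ \pi_j>0,\ \textstyle\sum_j\pi_j=1\Big\}.
\]
A basic question is how large $r$ can be before the parameters cease to be identifiable.

For discrete variables this is a question about secant varieties. Let $N$ be the number of joint states and let $D=\dim\M_G+1$. The mixture has dimension at most $\min\{rD,N\}-1$, and we call it \emph{defective} if its dimension is smaller. Its parameters are generically locally identifiable exactly when the dimension is $rD-1$. We write $\rho$ for the largest $r$ with this property. Counting parameters gives $\rho\le N/D$.

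Graphs without edges give Segre varieties, whose secants have been studied at length \cite{CGG,AOP}. Alexandr, Coons and Sturma \cite{ACS} reduced clique stars to this case. Their formula shows that $\rho=1$ if $G$ has at most two maximal cliques. Using the tropical method of Draisma \cite{Dra}, they proved that $\rho\ge2$ for every decomposable graph that is not a clique star, and they asked about non-decomposable graphs and about higher secants. Tropical criteria for mixtures of interaction models were given earlier by Mont\'ufar and Morton \cite{MoM}. For large $r$, the best general bound we know comes from a theorem of Blomenhofer and Casarotti on varieties invariant under an irreducible group action \cite[Theorem 1.1]{BC}. Applied to the group generated by the torus of the model and the permutations of states, it gives $\rho\ge\lfloor N/D-D\rfloor$. This is nearly sharp when $D^2$ is much smaller than $N$, but it says nothing when $D^2\ge N$. The latter holds, for any numbers of states, whenever two cliques cover $G$, as for the path and the cycle on four nodes.

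Here we treat every graph with at least three maximal cliques. Theorem~\ref{thm:two} shows that the second mixture is never defective. Our main result, Theorem~\ref{thm:main}, shows that if all variables have at least $q$ states, then
\[
\rho\ \ge\ \Big(\big(1-\tfrac1q\big)^2-o(1)\Big)\frac ND\qquad\text{as } N/D\to\infty .
\]
The error term depends only on $q$ and $N/D$, and Example~\ref{ex:sharp} shows that the constant cannot be increased for any $q$. Thus $\rho$ is always within an absolute constant factor of $N/D$. The optimal asymptotic factor is $1/4$, and the parameter count becomes asymptotically exact as the state spaces grow.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:degen} develops our tools for degenerating tangent spaces. Section~\ref{sec:two} treats second secants. In Section~\ref{sec:higher} we prove the main theorem by reducing it to three families of induced subgraphs. Section~\ref{sec:ident} passes from local to global identifiability.

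\section{Preliminaries}\label{sec:prelim}

\subsection{Undirected Graphical Models}

Let $G=(V,E)$ be a graph whose node $v$ has $d_v\ge2$ states. For $S\subseteq V$ put $\cR_S=\prod_{v\in S}[d_v]$ and $d_S=|\cR_S|$. We write $\cR=\cR_V$, so that $N=d_V$. The set of neighbors of $v$ is $\nb(v)$, and $\cl(v)=\nb(v)\cup\{v\}$. A node is \emph{universal} if $\cl(v)=V$. A \emph{non-edge} is a pair of non-adjacent nodes. Two disjoint sets are \emph{joined} if all edges between them are present, and \emph{anticomplete} if none is. The empty set counts as a clique.

Nodes with one state will arise in the proofs, and deleting them does not change the model. Nodes with the same set $\cl(v)$ are \emph{twins}. A set $S$ of twins can be replaced by one node with $d_S$ states, and conversely, without changing the model or the number of maximal cliques.

We view $\C^{\cR}$ as the algebra of functions on $\cR$. Let $T$ be the group of nowhere vanishing functions $\prod_C\theta^{(C)}(x_C)$, where $C$ runs over the cliques. The model $\M_G$ consists of the positive elements of $T$ that sum to one. The closure $\overline T$ is closed under products and contains every function of a single clique, hence the indicator of every state. So $T$ spans $\C^{\cR}$, and $m$ generic elements of $T$ are linearly independent on any given set of $m$ states. Restriction to a subset of the states of one node maps $T$ onto the corresponding group of the smaller model.

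For $F\subseteq V$, let $L_F\subseteq\C^{\cR}$ be spanned by the functions that depend only on $x_C$ for some clique $C\subseteq F$. By \cite{HS},
\[
\dim L_F=\sum_{C\subseteq F\text{ clique}}\ \prod_{v\in C}(d_v-1),\qquad D=\dim L_V .
\]
Put $\mu(F)=\dim L_F/d_F$. This is the probability of obtaining a clique when each $v\in F$ is selected independently with probability $1-1/d_v$. Hence $\mu$ does not increase when nodes or states are added, and
\begin{equation}\label{eq:mu}
\mu(F)\le(3/4)^i\mu(W)\quad\text{if $W\subseteq F$ and $F\setminus W$ contains $i$ disjoint non-edges.}
\end{equation}

\subsection{Secant Varieties and Configurations}

The tangent space of $T$ at $p$ is $pL_V$. By Terracini's lemma,
\[
\dim\Mixt^r(\M_G)=\dim(p_1L_V+\dots+p_rL_V)-1
\]
for generic $p_j\in T$. Our inductions require subspaces of tangent spaces as well.

\begin{definition}
A \emph{configuration} is a list $\F=(F_1,\dots,F_r)$ of subsets of $V$, called its \emph{members}. The \emph{load} of a member $F$ is $\dim L_F/N$, and the load of $\F$ is the sum of the loads of its members. We say that $\F$ is \emph{free on} $\Omega\subseteq\cR$ if there are \emph{multipliers} $p_j\in\overline T$ for which the map
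\[
L_{F_1}\oplus\dots\oplus L_{F_r}\to\C^{\Omega},\qquad (f_j)\mapsto\Big(\sum_jp_jf_j\Big)\Big|_\Omega
\]
is injective. If $\Omega=\cR$, we say that $\F$ is \emph{free}.
\end{definition}

Injectivity is an open condition, so it then holds for generic multipliers in $T$. Deleting or shrinking members preserves freeness, and a single member is free. The configuration of $r$ copies of $V$ has load $rD/N$, and it is free if and only if $r\le\rho$.

\section{Degenerations of Tangent Spaces}\label{sec:degen}

\subsection{Splitting a Node}

Our first tool adapts the induction of Abo, Ottaviani and Peterson \cite{AOP} for Segre varieties. Fix a node $v$ and a partition $[d_v]=I_1\cup\dots\cup I_k$. The $i$th \emph{cell} is the model on $G$ in which $v$ has state set $I_i$. To \emph{split} a configuration, choose for each member $F$ one cell as its \emph{home} and put $F$ there. If $v\in F$, also put $F\cap\cl(v)$ into every other cell. If all $I_i$ are singletons, we delete $v$ from the cells and say that $v$ is \emph{eliminated}. The cells can be split further, each in its own way.

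\begin{lemma}\label{lem:split}
If the configurations in all cells are free, then so is $\F$. The load of $\F$ is the average of their loads, weighted by $|I_i|$.
\end{lemma}

\begin{proof}
Let $F$ have home $I$, and let $\chi$ be the indicator of $x_v\notin I$. Let $L'$ be the space of functions in $L_F$ that vanish for $x_v\in I$. If $v\notin F$, then $L'=0$. If $v\in F$, write $f\in L'$ as $g+h$ with $g\in L_{F\setminus v}$ and $h\in L_{F\cap\cl(v)}$. Fixing $x_v\in I$ shows that $g\in L_{F\cap\nb(v)}$. Hence $L'=\chi L_{F\cap\cl(v)}$.

For $p\in T$ and $t\ne0$ we have $(1-\chi+t\chi)p\in T$. As $t\to0$, the space $(1-\chi+t\chi)pL_F$ converges in the Grassmannian to $(1-\chi)pL_F\oplus pL'$. This limit is the direct sum, over the cells, of the spaces that $F$ contributes to them, which proves the claim about loads. Generic multipliers restrict to generic multipliers in every cell. So the limit spaces of all members are independent, and the same holds for small $t\neq0$.
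\end{proof}

To eliminate a set $X$ \emph{with home} $h\in\cR_X$ for a member $F$ means to eliminate each $v\in X$ in turn, using the home $h_v$ for everything descending from $F$. Then $F$ leaves at most one member in each cell. If $h$ is uniformly random, then by symmetry and Lemma~\ref{lem:split} the expected load it leaves in a given cell equals the load of $F$.

Part (i) of the next corollary has tropical counterparts for $r=2$ in \cite[Section 4]{ACS}.

\begin{corollary}\label{cor:mono}
(i) The number $\rho$ does not increase if we pass to an induced subgraph or decrease some $d_v$. (ii) For $S\subseteq V$ we have $\rho(G)\ge\rho(G[S])\,\rho(G[V\setminus S])$.
\end{corollary}

\begin{proof}
(i) Deleting $v$ amounts to setting $d_v=1$. So suppose that $r$ copies of $V$ are free when $v$ has $d_v-1$ states. Split $[d_v]$ into $[d_v-1]$ and $\{d_v\}$, and give all copies the first cell as home. The second cell receives $r$ copies of $\nb(v)$. They are free, because $\mathbf 1_{x_v=1}L_{\nb(v)}\subseteq L_V$ in the first cell.

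(ii) We have $L_V\subseteq L_S\otimes L_{V\setminus S}$, and we can use the multipliers $p_i\otimes p'_j$.
\end{proof}

Next we show that the load can be kept almost constant, no matter how many nodes are eliminated.

\begin{lemma}\label{lem:balance}
Let $W\subseteq V$, and let $\F$ have load $\lambda$.
\begin{enumerate}
\item[(i)] Suppose that $V\setminus W$ is a disjoint union of non-edges and that $m$ members are marked. We can eliminate $V\setminus W$ so that each cell has load at most $\lambda+16\mu(W)$ and contains at most $\lceil m/d_{V\setminus W}\rceil$ marked members that were at home in every step.
\item[(ii)] Suppose that all members equal $V$, that $d_v\ge q\ge2$ for all $v$, and that $W$ contains $n$ disjoint non-edges. Repeated splitting then produces configurations on $G[W]$, with all numbers of states in $[q,2q)$, each of load at most $\lambda+(|W|+18)(3/4)^n$.
\end{enumerate}
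\end{lemma}

\begin{proof}
Suppose that $v$ is eliminated and that $V'$ is the set of remaining nodes. A member $F$ contributes a common load to all cells, plus a surplus $\delta(F)\le\mu(V')$ to its home. If a list of members is dealt cyclically to the cells in order of decreasing surplus, then the numbers dealt to two cells differ by at most one. Their total surpluses differ by at most $\max_F\delta(F)$.

(i) Eliminate the non-edges one after another. In each step, deal the marked members that have always been at home as one list, and all other members as a second list. This gives the bound on marked members, and the load grows by at most $2\mu(V')$ in each step. By \eqref{eq:mu}, the total growth is at most $4\sum_{i\ge0}(3/4)^i\mu(W)=16\mu(W)$.

(ii) Take a maximal family of disjoint non-edges in $V\setminus W$. The other nodes of $V\setminus W$ form a clique $C$, which we eliminate first. Throughout this stage, every member contains all remaining nodes of $C$. When $v\in C$ is eliminated, $d_{V'}\delta(F)$ is therefore the sum of $\prod_{u\in C'}(d_u-1)$ over the cliques $C'\subseteq F\setminus v$ not contained in $\nb(v)$. Hence
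\[
\delta(F)\le\delta(V'\cup v)=\frac{d_v}{d_v-1}\big(\mu(V')-\mu(V'\cup v)\big).
\]
These bounds telescope, so the load grows by at most $2\mu(W)$. Now apply (i), and note that $\mu(W)\le(3/4)^n$.

Finally, split the states of each $v\in W$ into parts with sizes in $[q,2q)$. Again each member contributes a common load to all cells and a surplus, now at most $(3/4)^n$, to its home. Assign the members one at a time to a cell whose total surplus is currently smallest. Then no load exceeds the weighted average by more than $(3/4)^n$.
\end{proof}

\subsection{Two Criteria for Freeness}

The first criterion uses that $\overline T$ contains all functions of a clique.

\begin{lemma}\label{lem:trans}
Let $C$ be a clique such that $F\setminus C$ is joined to $C$ for every member $F$. For $S\subseteq V\setminus C$ put
\[
n_S=\sum_{j\,:\,F_j\setminus C=S}1/d_{C\setminus F_j}.
\]
Let $\F'$ be the configuration on $G-C$ with $\lceil n_S\rceil$ copies of each $S$. If $\F'$ is free on the slice $\{y:(c,y)\in\Omega\}$ for every $c\in\cR_C$, then $\F$ is free on $\Omega$.

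In particular, if all members lie in $C$, the load is $\lambda$, and $\Omega$ contains at least a fraction $\lambda$ of each fiber of $\cR\to\cR_C$, then $\F$ is free on $\Omega$.
\end{lemma}

\begin{proof}
For each $j$, choose one point in every fiber of $\cR_C\to\cR_{C\cap F_j}$, and let $\tau_j$ be the set of chosen points. We require that each $c$ lies in at most $\lceil n_S\rceil$ of the sets $\tau_j$ with $F_j\setminus C=S$. Spreading each choice uniformly over its fiber is a fractional solution, so a solution exists by the integrality of bipartite flows. Now
\[
\mathbf 1_{\tau_j}p_jL_{F_j}=\bigoplus_{c\in\tau_j}\mathbf 1_{x_C=c}\,p_jL_{F_j\setminus C}.
\]
So the problem decomposes into slices, each carrying a part of $\F'$ with generic multipliers. In the special case, $\F'$ consists of $\lceil\lambda d_{V\setminus C}\rceil$ copies of $\emptyset$, and these are free on any set of at least that size.
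\end{proof}

Without the rounding, $\F'$ would have the same load as $\F$.

The second criterion is a localized form of the stationarity argument of \AA dlandsvik \cite{Adl}, Nenashev \cite{Nen}, and Blomenhofer and Casarotti \cite{BC}. The exchange step in its proof is theirs.

\begin{lemma}\label{lem:stat}
Let $Y$ be a possibly empty set of universal nodes. Let $\F$ have load $\lambda<1$, and suppose that $\dim L_{F\setminus Y}\le\ell$ for all members $F$. Call $F$ \emph{diffuse} if every nonzero function in $L_F$ is nonzero on at least $\ell^2/(1-\lambda)$ states. If the members that are not diffuse form a free configuration, then $\F$ is free.
\end{lemma}

\begin{proof}
Each $pL_F$ is the direct sum of the \emph{pieces} $p\mathbf 1_yL_{F\setminus Y}$ for $y\in\cR_{F\cap Y}$, which have dimension at most $\ell$. Since the nodes of $Y$ are universal, the restrictions of $p\in T$ to the fibers over $\cR_Y$ can be chosen independently. We may thus give each piece its own generic multiplier. Let $U$ be the sum of all pieces. We claim that
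\begin{equation}\label{eq:semistable}
\dim(U\cap\C^{\Sigma})\le\lambda|\Sigma|\qquad\text{for all }\Sigma\subseteq\cR .
\end{equation}
The function $\Sigma\mapsto\dim(U\cap\C^\Sigma)-\lambda|\Sigma|$ is supermodular, so it has a unique largest maximizer. By genericity the function is invariant under permuting the states of each node, and these permutations act transitively on $\cR$. The largest maximizer is therefore $\emptyset$ or $\cR$. The value at both sets is at most zero, which proves \eqref{eq:semistable}.

Suppose that $\F$ is not free. Then some piece $P$ of a diffuse member meets the sum of the other pieces nontrivially. Add to that sum copies of pieces, with new generic multipliers, for as long as one more copy can enlarge the intersection with $P$. At most $\ell-1$ copies are added. Call the resulting space $U_1$, and put $J=P\cap U_1\ne0$.

Let $U_1'$ arise from $U_1$ by giving one piece a new generic multiplier. Both $P\cap U_1$ and $P\cap U_1'$ lie in $P\cap(U_1+U_1')$, and all three spaces have the same dimension. So they coincide. Changing one piece at a time, we see that $J$ does not depend on the generic multipliers of $U_1$. In particular $J\subseteq t^{-1}U_1$ for generic $t\in T$. As $T$ spans $\C^{\cR}$, it follows that $\C^\Sigma\subseteq U_1$, where $\Sigma$ is the support of a nonzero element of $J$. Now \eqref{eq:semistable} gives $|\Sigma|\le\lambda|\Sigma|+\ell(\ell-1)$, which contradicts diffuseness.
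\end{proof}

We will often use that a nonzero function in $L_F$ is nonzero on at least $d_{V\setminus F}$ states.

\section{Dimensions of Second Secants}\label{sec:two}

By Corollary~\ref{cor:mono}, second secants are governed by a few small models. Three of them are not decomposable.

\begin{lemma}\label{lem:small}
The second mixture of the binary $4$-cycle has dimension $N-1=15$. We have $\rho\ge2$ for the $4$-cycle with $(3,2,2,2)$ states, and for the binary octahedron, which is the complement of three disjoint edges.
\end{lemma}

\begin{proof}
Let the $4$-cycle have non-edges $\{1,3\}$ and $\{2,4\}$, with $d_1\in\{2,3\}$ and all other nodes binary. Write $z=(x_2,x_4)$ and $s(z)=(-1)^{x_2+x_4}$, and let $\langle\cdot,\cdot\rangle$ be the standard pairing on functions of $z$. Then $L_V=L_{\{1,3\}}\otimes s^\perp$. An element of $T$ has the form $p=a_{x_1}(z)b_{x_3}(z)$, where the $a_i$ and $b_k$ are arbitrary $2\times2$ matrices of rank one without zero entries. Take $p$ generic and put $J(p)=\{f\in L_V:pf\in L_V\}$, so that $\dim(L_V+pL_V)=2D-\dim J(p)$.

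Let $f\in J(p)$ and fix $z$. Then $f=f_1(x_1)+f_3(x_3)$, and the mixed differences of $abf$ in $x_1,x_3$ vanish. Since $a$ and $b$ are not constant, there is a scalar $\kappa$ such that $af_1-\kappa a$ and $bf_3+\kappa b$ are constant. Hence we can write, uniquely,
\[
f=s(z)\Big(\frac{c(z)}{a_{x_1}(z)}+\frac{e(z)}{b_{x_3}(z)}\Big).
\]
Such a function lies in $J(p)$ if and only if there are scalars $\sigma,\tau$ with
\begin{equation}\label{eq:c4}
\langle c,1/a_i\rangle=\sigma,\quad\langle c,b_k\rangle=\tau,\quad\langle e,1/b_k\rangle=-\sigma,\quad\langle e,a_i\rangle=-\tau\qquad\text{for all }i,k.
\end{equation}
Any four of the vectors $1/a_i,b_k$ form a basis of $\C^4$, and so do any four of the vectors $a_i,1/b_k$. If $d_1=2$, then $\sigma$ and $\tau$ are arbitrary and determine $c$ and $e$. So $\dim(L_V+pL_V)=18-2=16$.

If $d_1=3$, there are relations $\sum\xi_i/a_i=\sum\eta_kb_k$ and $\sum\xi'_ia_i=\sum\eta'_k/b_k$ with all coefficients nonzero. They give $\sigma\sum\xi_i=\tau\sum\eta_k$ and $\tau\sum\xi'_i=\sigma\sum\eta'_k$. Rescaling $a_i$ by $t_i$ turns the determinant of this system into
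\[
\Big(\sum t_i\xi_i\Big)\Big(\sum\xi'_i/t_i\Big)-\Big(\sum\eta_k\Big)\Big(\sum\eta'_k\Big),
\]
which is not constant in $t$. So generically $\sigma=\tau=0$, and $J(p)=0$.

The octahedron is the binary $4$-cycle joined to a non-edge $\{5,6\}$. Eliminate node $6$, giving the two copies of $V$ different homes. Each cell then has the members $\{1,\dots,5\}$ and $\{1,\dots,4\}$. Give the first the multiplier $1$. Give the second the multiplier equal to $p=ab$ for $x_5=1$ and to $p'=ab'$ for $x_5=2$, with $a,b,b'$ generic. It suffices to show that $J(p)\cap J(p')=0$. For each $z$, the functions $1/a,1/b,1/b'$ of $(x_1,x_3)$ are linearly independent. So an element of the intersection has $e=0$, and \eqref{eq:c4} gives $\sigma=\tau=0$ and $c=0$.
\end{proof}

\begin{theorem}\label{thm:two}
Let $G$ be any graph with at least three maximal cliques. Then
\[
\dim\Mixt^2(\M_G)=2\dim\M_G+1,
\]
unless deleting the universal nodes of $G$ leaves a $4$-cycle with binary variables. In that case $2D>N$, and the dimension is $N-1$.
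\end{theorem}

\begin{proof}
For three isolated binary nodes, the multipliers $1$ and $(-1)^{x_1+x_2+x_3}$ show that $\rho\ge2$. For the binary path $P_4$, we have $\rho\ge2$ by \cite[Section 4]{ACS}. By Corollary~\ref{cor:mono}, we may assume that $G$ contains neither of these as an induced subgraph.

The complement of $G$ then has no triangle and no induced $P_4$. So it consists of isolated nodes and $k$ complete bipartite components. Since $G$ has $2^k$ maximal cliques, $k\ge2$. Each side of each component is a set of twins of $G$, which we merge into one node. If $k\ge3$, or if one of these nodes has at least three states, then Lemma~\ref{lem:small} and Corollary~\ref{cor:mono} give $\rho\ge2$. Otherwise $G$ is a binary $4$-cycle together with a set $S$ of universal nodes. Then $2D=18d_S>16d_S=N$, and we apply Lemma~\ref{lem:small} to each fiber over $\cR_S$ separately.
\end{proof}

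The proof also shows that a graph with at least three maximal cliques contains three isolated nodes, a $P_4$, or a $4$-cycle as an induced subgraph. Each of these has at least three maximal cliques itself.

\section{Dimensions of Higher Secants}\label{sec:higher}

Throughout this section we fix $q\ge2$ and put $\gamma=(1-1/q)^2$. Higher mixtures can be defective well before $r$ reaches $N/D$, even for decomposable graphs that are not clique stars. The mechanism is the one familiar from unbalanced Segre varieties \cite{CGG,AOP}.

\begin{example}\label{ex:sharp}
Let $G$ be the path $1-2-3$ together with an isolated node $4$. Let the numbers of states be $(q,m,q,m^2)$, with $m$ large. Then $N=q^2m^3$ and $D=(2q-1)m+m^2-1$. Take $r=(q-1)^2m+2$. Separating node $4$ from the others turns a point of the $r$th mixture into a $q^2m\times m^2$ matrix of rank at most $r$. These matrices form a variety of dimension
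\[
r(q^2m+m^2-r)=r(D-1)<rD .
\]
Hence $\rho<r$. As $m\to\infty$, we have $N/D\to\infty$ and $rD/N\to\gamma$.
\end{example}

We will show that this example is asymptotically the worst one. By Lemma~\ref{lem:balance}, it is enough to understand arbitrary configurations on a suitable induced subgraph.

\begin{definition}
A \emph{base of order $n$} is a graph of one of the following types.
\begin{enumerate}
\item[(I)] The graph on $2n$ nodes without edges.
\item[(II)] The complement of a perfect matching on $2n$ nodes.
\item[(III)] A graph on $A\sqcup B\sqcup Z$, where $A$ and $B$ are anticomplete cliques of size $n$, and one of the following holds:
\begin{enumerate}
\item[(a)] $Z$ is a single node, anticomplete to $A\cup B$.
\item[(b)] $Z=\{u,w\}$ is an edge, $u$ is joined to $A$ and anticomplete to $B$, and $w$ is joined to $B$ and anticomplete to $A$.
\item[(c)] $Z=\{u,w\}$ is a non-edge joined to $A$, and each of $u,w$ is either joined or anticomplete to $B$.
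\end{enumerate}
\end{enumerate}
\end{definition}

A base of order $n$ has at most $2n+2$ nodes and contains $n$ disjoint non-edges.

\begin{lemma}\label{lem:ramsey}
For every $n$ there is an $R$ such that every graph with at least three maximal cliques and $R$ disjoint non-edges has an induced base of order $n$.
\end{lemma}

\begin{proof}
Let the non-edges be $\{u_i,w_i\}$. Color each pair $i<j$ by the four adjacencies between $\{u_i,w_i\}$ and $\{u_j,w_j\}$. By Ramsey's theorem, we may assume that all pairs of indices in $[2m]$ have the same color, where $m=16n+4$. If the $u_i$ or the $w_i$ are pairwise non-adjacent, we get type (I). Otherwise both sets are cliques. If $u_iw_j$ and $w_iu_j$ are both edges for $i<j$, we get type (II). In the remaining case, we may assume by symmetry that $\{u_1,\dots,u_m\}$ and $\{w_{m+1},\dots,w_{2m}\}$ are anticomplete.

Choose a set $X$ of at most four nodes that induces a graph with at least three maximal cliques. By the pigeonhole principle, the two anticomplete cliques have subsets $A$ and $B$ of size $n$, disjoint from $X$, such that each node of $X$ is joined or anticomplete to each of them. Let $X_A$ and $X_B$ be the sets of nodes of $X$ joined to $A$ and to $B$. If $X\ne X_A\cup X_B$, we get case (a). If $X_A$ or $X_B$ is not a clique, we get case (c), possibly after exchanging $A$ and $B$.

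Otherwise the cliques $A\cup X_A$ and $B\cup X_B$ cover $A\cup B\cup X$. This set induces a graph with at least three maximal cliques, so it contains a clique that lies in neither of the two. Thus there is an edge $uw$ with $u\notin B\cup X_B$ and $w\notin A\cup X_A$. As $w$ has no neighbor in $A$, we have $u\in X_A\setminus X_B$. Likewise $w\in X_B\setminus X_A$, and we get case (b).
\end{proof}

In the next two subsections, all numbers of states lie in $[q,2q)$, and ``$n$ large'' means large in terms of $q$ and $\eps\in(0,1)$.

\subsection{Bases of Types (I) and (II)}

\begin{proposition}\label{prop:I-II}
For large $n$, every configuration of load at most $1-\eps$ on a base of order $n$ and type (I) or (II) is free.
\end{proposition}

\begin{proof}
In type (I), apply Lemma~\ref{lem:stat} with $Y=\emptyset$ and $\ell=4qn$. A nonzero function $\sum_vf_v(x_v)$ is either constant or nonconstant on every line in some coordinate direction. So it is nonzero on at least $4^n/(2q)$ states, and all members are diffuse.

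In type (II), put $\theta=1-1/(8q)$ and fix $s$ with $\theta^s<1/(2q)$. Fix a multiple $k_0$ of $3$ with $2^{k_0/3}\ge s$ and $s(3/4)^{k_0}\le\eps/4$. Let $Z$ be the union of $k_0$ of the non-edges. By Lemma~\ref{lem:small} and Corollary~\ref{cor:mono}, we have $\rho(G[Z])\ge s$.

Label the other $k=n-k_0$ non-edges $\{u_i,w_i\}$. The choice of which endpoint is called $u_i$ is made below. Put $X=\{u_i\}_i$ and $Y=\{w_i\}_i$, and eliminate $X$ with independent, uniformly random homes. Fix a cell. If $F_j$ leaves the member $F'_j$ there, put $\xi_j=1/d_{Y\setminus F'_j}$, and if it leaves nothing, put $\xi_j=0$. Since $F'_j\cap Z=F_j\cap Z$, the load it leaves is $\xi_j\dim L_{F_j\cap Z}/d_Z$. Therefore $\E\xi_j$ does not depend on the labeling, and $\sum_j\E\xi_j\le d_Z$.

The variable $\xi_j$ is a product of $k$ independent factors $\phi\in[0,1]$, one for each $i$. If $w_i\notin F_j$, then $\phi\le1/2$, so $\E\phi^2\le\E\phi/2$. If $u_i,w_i\in F_j$, then $\phi=1/d_{w_i}$ with probability at least $1/2$. So $\E\phi-\E\phi^2\ge1/(8q)$, and $\E\phi^2\le\theta\,\E\phi$. Now label each non-edge by an independent fair coin. In all cases the average of $\E\phi^2/\E\phi$ over the coin is at most $\theta$, because $\theta\ge3/4$. Hence there is a labeling with
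\[
\sum_j\E\xi_j^2\le d_Z\theta^k .
\]
We fix such a labeling. The expectations are the same for all cells.

Call $F'_j$ \emph{heavy} if $\xi_j>k^{-2}$. The expected number of heavy members in a cell is at most $k^4d_Z\theta^k$. By independence, the probability of at least $s$ heavy members is at most $(k^4d_Z\theta^k)^s$. The other members have loads at most $k^{-2}$ each. By the Chernoff bound, their total load exceeds $1-3\eps/4$ with probability at most $\exp(-\eps^2k^2/48)$.

There are fewer than $(2q)^k$ cells. So for large $k$ we can choose the homes so that neither event occurs in any cell. Each cell then has load at most $1-\eps/2$, and its heavy members are free by Corollary~\ref{cor:mono}. The nodes of $Y$ are universal in the cell, and the other members satisfy $d_{Y\setminus F'_j}\ge k^2$. For large $k$, Lemma~\ref{lem:stat} applies with $\ell=d_Z$, and Lemma~\ref{lem:split} finishes the proof.
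\end{proof}

\subsection{Bases of Type (III)}

This is where the constant $\gamma$ enters. Let $Z_A$ and $Z_B$ be the sets of nodes of $Z$ joined to $A$ and to $B$. Call a member \emph{pure} if it is contained in $A\cup Z_A$, in $B\cup Z_B$, or in $Z$. We first treat pure configurations and then reduce to them.

\begin{lemma}\label{lem:pure}
For large $n$, every configuration of pure members with load at most $\gamma-\eps$ on a base of order $n$ and type (III) is free.
\end{lemma}

\begin{proof}
Call the members contained in $A\cup Z_A$ the \emph{$A$-members}, and call the remaining members contained in $B\cup Z_B$ the \emph{$B$-members}. Any other member equals $Z$, and such members occur only in cases (a) and (b). Let the three groups have loads $\alpha$, $\beta$ and $\omega$. Put $\eta=\eps/4$, write states as $(a,b,z)$, and note that $d_Z<4q^2$ while $d_A,d_B\ge2^n$.

We will construct disjoint sets $\Omega,\Omega'\subseteq\cR$ with the following properties:
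\begin{itemize}
\item the $A$-members are free on $\Omega$, and the $B$-members are free on $\Omega'$;
\item some function $\chi\in\overline T$ equals $0$ on $\Omega$ and $1$ on $\Omega'$;
\item the remaining members are free with multipliers that vanish on $\Omega\cup\Omega'$.
\end{itemize}
This suffices. Multiply the multipliers of the $B$-members by $\chi$, and restrict a linear relation first to $\Omega$ and then to $\Omega'$. Its $A$-terms and $B$-terms must vanish, and then so must the rest.

\emph{Cases (a) and (b).} There are $\omega d_Ad_B$ members equal to $Z$. Choose a set $\Theta\subseteq\cR_A\times\cR_B$ of this size, with at most $\lceil\omega d_B\rceil$ points in each row and at most $\lceil\omega d_A\rceil$ in each column. It exists by the integrality of flows. Give these members the indicators of the points of $\Theta$ as multipliers. For large $n$, the set $\Theta$ covers at most a fraction $\omega+\eta$ of each row and column. Put $\alpha'=\alpha/(1-\omega-\eta)$ and $\beta'=\beta/(1-\omega-\eta)$. Since $\alpha+\beta\le\gamma-\eps-\omega$, we have $\alpha'+\beta'\le\gamma$.

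We claim that some $\Omega_0\subseteq\cR_Z$ contains at least a fraction $\alpha'$ of each fiber over $\cR_{Z_A}$ and misses at least a fraction $\beta'$ of each fiber over $\cR_{Z_B}$. In case (a), take any $\lceil\alpha'd_Z\rceil$ states and use $\gamma\le1-1/q$. In case (b), pair each state of $u$ with $k=\lceil\alpha'd_w\rceil$ states of $w$, running cyclically through the latter. Each state of $w$ is used at most $(kd_u+d_w-1)/d_w$ times. This is a fraction at most
\[
\alpha'+\frac1{d_w}+\frac1{d_u}-\frac1{d_ud_w}\le\alpha'+1-\gamma\le1-\beta'
\]
of its fiber, which proves the claim.

Among the states with $(a,b)\notin\Theta$, let $\Omega$ consist of those with $z\in\Omega_0$, and $\Omega'$ of those with $z\notin\Omega_0$. Apply the special case of Lemma~\ref{lem:trans} to the cliques $A\cup Z_A$ and $B\cup Z_B$. Since $Z$ is a clique, we can take $\chi=\mathbf 1_{z\notin\Omega_0}$.

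\emph{Case (c), the $A$-members.} Lemma~\ref{lem:trans} with $C=A$ reduces the $A$-members to a configuration $\F'$ of subsets of $Z$ on $B\cup Z$, of load at most $\alpha+4/d_B$. Let $M\le(\alpha d_B+4)d_Z$ be the sum of the dimensions of its spaces $L_F$. Let $m$ be the number of its members containing $u$, so that $d_um\le M$. Let $k\ge1$ be minimal with
\[
M-(d_u-k)m\le(kd_w-\eta)d_B ,
\]
and put $k'=\lceil m/d_B\rceil$. For large $n$ we have $k\le d_u$ and $k'\le d_w$. Define
\[
\Omega_0=\{x_u\le k\ \text{ or }\ x_w\le k'\},\qquad\Pi=\cR_Z\setminus\Omega_0=\{x_u>k,\ x_w>k'\}.
\]

We claim that $\F'$ is free on $\cR_B\times\Omega_0$. In the model where $u$ has only the states $[k]$, the total dimension of $\F'$ is $M-(d_u-k)m$, so its load is at most $1-\eta/d_Z$. No member meets $B$, so for large $n$ the configuration is free there, by Lemma~\ref{lem:stat} with $Y=\emptyset$ and $\ell=d_Z$. Hence, in a relation $\sum p_jf_j=0$ on $\cR_B\times\Omega_0$ with generic $p_j$, all $f_j$ vanish for $x_u\le k$. Then $f_j$ depends only on $x_u$, and it is zero unless its member contains $u$. For each fixed $x_u>k$, what remains is a relation among $m$ generic multipliers on $k'd_B\ge m$ states. It is trivial, which proves the claim.

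Next we bound $\Omega_0$. We have $(k-1)d_wd_B\le M-(d_u-k+1)m+\eta d_B$, by minimality if $k\ge2$ and by $d_um\le M$ if $k=1$. Together with $k'\le m/d_B+1$, this gives
\[
|\Omega_0|=kd_w+(d_u-k)k'\le M/d_B+\eta+d_u+d_w-1 .
\]
Consequently, for large $n$,
\begin{equation}\label{eq:Pi}
\frac{|\Pi|}{d_Z}\ge\Big(1-\frac1{d_u}\Big)\Big(1-\frac1{d_w}\Big)-\alpha-\frac4{d_B}-\eta\ge\beta+\frac\eps2 .
\end{equation}

Identify $\cR_Z$ with $\mathbb Z_{d_u}\times\mathbb Z_{d_w}$, and choose a map $t:\cR_A\to\cR_Z$ that takes every value at least $\lfloor d_A/d_Z\rfloor$ times. Put
\[
\Omega=\{z\in\Omega_0+t(a)\},\qquad\Omega'=\{z\in\Pi+t(a)\}.
\]
Translations preserve $T$ and all $L_F$, so the $A$-members are free on $\Omega$. The indicator $\chi$ of $\Omega'$ is a function of $(a,x_u)$ times a function of $(a,x_w)$, so it lies in $\overline T$.

\emph{Case (c), the $B$-members.} Lemma~\ref{lem:trans} with $C=B$ reduces the $B$-members to a configuration of subsets of $Z$ on $A\cup Z$, of load at most $\beta+4/d_A$. We must show that it is free on the set of pairs $(a,z)$ with $z\in\Pi+t(a)$.

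For each of the four subsets $S\subseteq Z$, fix $\Sigma_S\subseteq\cR_Z$ such that restriction $L_S\to\C^{\Sigma_S}$ is bijective. Assign translates of $\Sigma_S$ to the members equal to $S$, running cyclically through all $d_Z$ translations. Each $z$ then lies in at most $\beta d_A+4+4d_Z$ assigned sets. By \eqref{eq:Pi}, each $z$ lies in $\Pi+t(a)$ for at least $(\beta+\eps/2)d_A-d_Z$ values of $a$.

For large $n$ we can therefore choose greedily, for every member and every $z$ in its set, a state $a$ with $z\in\Pi+t(a)$, subject to two rules: no pair $(a,z)$ is chosen twice, and no member uses the same $a$ twice. By the second rule, the indicator $p$ of the pairs chosen by a member $S$ is a function of $(a,x_u)$ times a function of $(a,x_w)$, so it is a valid multiplier. Moreover, $pL_S$ is the space of all functions supported on those pairs. By the first rule, these spaces are independent.
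\end{proof}

\begin{proposition}\label{prop:III}
For large $n$, every configuration of load at most $\gamma-\eps$ on a base of order $n$ and type (III) is free.
\end{proposition}

\begin{proof}
Put $\eta=\eps/4$. When a node of $A$ or $B$ is eliminated, whatever a member leaves outside its home is pure. We use this twice.

\emph{Step 1. There is an order $n_1$ with $16(3/4)^{n_1}\le\eta$ such that every configuration of load at most $\gamma-3\eta$ with at most one impure member is free.}

Fix $k$ with $(1-2^{-k})^{-1}\le1+\eta$, and let $n_1=k+n_0$ with $n_0$ large. Eliminate sets $A_0\subseteq A$ and $B_0\subseteq B$ of size $k$. Fix a cell $(a_0,b_0)$ and make it the home of the impure member, if there is one. A pure member misses $A$ or misses $B$. If it misses $B$, give it a uniformly random home $(a,b)$ with $b\ne b_0$. Otherwise give it a uniformly random home with $a\ne a_0$. Make these choices independently.

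No pure member reaches the cell $(a_0,b_0)$, so this cell is free. Every other cell contains only pure members, each of load at most $(3/4)^{n_0}$ by \eqref{eq:mu}. The load that the originally pure members leave in such a cell has mean at most $(1+\eta)(\gamma-3\eta)\le\gamma-2\eta$ and variance at most $(3/4)^{n_0}$. There are at most $(2q)^{2k}$ cells. For large $n_0$, Chebyshev's inequality gives a choice of homes for which all these cells have total load at most $\gamma-\eta$. They are free by Lemma~\ref{lem:pure}.

\emph{Step 2. The general case.} Let $n\ge n_1(2q)^{2n_1+2}$. Let $A_1$ consist of $n_1$ nodes of $A$ that lie in the fewest members, and define $B_1$ likewise. Put $W=A_1\cup B_1\cup Z$, and mark the members that meet $A_1\cup B_1$. Since $\sum_j|F_j|\le\sum_j\dim L_{F_j}\le N$, the number of marked members is at most
\[
\frac{n_1}{n}N=\frac{n_1}{n}\,d_W\,d_{V\setminus W}\le d_{V\setminus W}.
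\]
The set $V\setminus W$ is a disjoint union of non-edges, and we eliminate it by Lemma~\ref{lem:balance}(i). Each cell has load at most $\gamma-3\eta$. Unmarked members leave only subsets of $Z$, so an impure member of a cell must be marked and must have been at home in every step. There is at most one such member in each cell, and Step 1 applies.
\end{proof}

\subsection{Arbitrary Graphs}

We can now assemble the main result.

\begin{theorem}\label{thm:main}
For every $q\ge2$ and $\eps>0$ there is a constant $K=K(q,\eps)$ with the following property. Let $G$ be any graph with at least three maximal cliques, let $d_v\ge q$ for all $v$, and suppose that $N/D\ge K$. Then
\[
\dim\Mixt^r(\M_G)=r\dim\M_G+r-1\qquad\text{for all}\quad r\le\Big(\big(1-\tfrac1q\big)^2-\eps\Big)\frac ND .
\]
For no $q$ can $(1-1/q)^2$ be replaced by a larger constant.
\end{theorem}

\begin{proof}
Optimality is Example~\ref{ex:sharp}. We may assume that $\eps<\gamma$. Choose $n$ so that Propositions~\ref{prop:I-II} and~\ref{prop:III} hold with $\eps/3$ in place of $\eps$, and so that $(2n+20)(3/4)^n\le\eps/3$. Let $R$ be given by Lemma~\ref{lem:ramsey}. Put $Q=q^R\max\{q,\lceil10/\eps\rceil\}$ and $K=Q^{2R^2}+1$. Call a node \emph{large} if $d_v\ge Q$.

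We claim that one of the following holds:
\begin{enumerate}
\item[(1)] $G$ has $R$ disjoint non-edges;
\item[(2)] two large nodes are non-adjacent;
\item[(3)] some large node has at least $R$ non-neighbors.
\end{enumerate}
Suppose not. The nodes of a maximal family of disjoint non-edges form a set of size less than $2R$ that meets every non-edge. Replace each large node of this set by its non-neighbors. We obtain a set $X$ of at most $2R^2$ nodes, none of them large, whose complement is a clique. Then $D\ge d_{V\setminus X}$, so $N/D\le d_X<K$, a contradiction.

In situations (2) and (3), round $d_v$ down to a multiple of $q^R$ for the one or two large nodes in question. By Corollary~\ref{cor:mono}, it suffices to prove freeness in this smaller model. The rounding increases the load $rD/N$ by a factor of at most $(1+\eps/10)^2$. Now replace each of these nodes by $R+1$ twins, of which $R$ have $q$ states and the last has at least $q$ states. This does not change the model, and it puts us in situation (1).

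Thus we may assume that $G$ has $R$ disjoint non-edges and that $r$ copies of $V$ have load at most $\gamma-2\eps/3$. By Lemma~\ref{lem:ramsey}, some set $W$ induces a base of order $n$. Lemma~\ref{lem:balance}(ii) splits the $r$ copies of $V$ into configurations on this base, with numbers of states in $[q,2q)$ and loads at most $\gamma-\eps/3$. These are free by Propositions~\ref{prop:I-II} and~\ref{prop:III}. By Lemma~\ref{lem:split}, the $r$ copies of $V$ are free.
\end{proof}

\begin{corollary}
Let $G$ range over all graphs with at least three maximal cliques.
\begin{enumerate}
\item[(i)] There is an absolute constant $c>0$ such that $cN/D\le\rho\le N/D$ for all $G$ and all numbers of states.
\item[(ii)] For every $\eps>0$ there is a $q_0$, independent of $G$, such that $\rho\ge(1-\eps)N/D$ whenever all $d_v\ge q_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), apply Theorem~\ref{thm:main} with $q=2$ and $\eps=1/8$, and use $\rho\ge1$ when $N/D$ is bounded. For (ii), fix $q$ with $(1-1/q)^2\ge1-\eps/3$ and apply the theorem with $\eps/3$. Since $G$ has a non-edge, $N/D=1/\mu(V)\ge q_0/2$. So it suffices to take $q_0\ge\max\{q,\,2K,\,6/\eps\}$.
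\end{proof}

\section{Identifiability}\label{sec:ident}

We use the following theorem of Massarenti and Mella \cite[Theorem 1.5]{MaM}. Let $X\subset\mathbb P^{N-1}$ be an irreducible, non-degenerate variety of dimension $D-1$ whose Gauss map is generically finite. If $(r+1)D\le N$ and $X$ is not $(r+1)$-defective, then a general point of the $r$th secant variety has a unique decomposition into $r$ points of $X$.

\begin{corollary}
Suppose that $G$ has no universal node and that $r<\rho$. Then a generic distribution in $\Mixt^r(\M_G)$ determines its components and weights up to relabeling. In particular, under the hypotheses of Theorem~\ref{thm:main}, this holds for all $r\le((1-1/q)^2-\eps)N/D-1$.
\end{corollary}

\begin{proof}
The real positive parameters are Zariski dense in the complex ones, so we only need to check the Gauss map. If $pL_V=p'L_V$ with $p,p'\in T$, then $f=p/p'$ satisfies $fL_V\subseteq L_V$. Given a node $u$, choose a non-neighbor $v$. The mixed differences in $x_u,x_v$ of every function in $L_V$ vanish. Applying this to $f\mathbf 1_{x_v=i}$ for all $i$ shows that $f$ does not depend on $x_u$. Hence $f$ is constant, and the Gauss map is generically injective.
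\end{proof}

The hypothesis on $G$ is necessary for $r\ge2$. If $v$ is universal, then the components can be relabeled separately for each state of $v$.

\section{Discussion}

We have determined the second secant of every discrete graphical model with at least three maximal cliques, and the optimal asymptotic fraction of $N/D$ up to which higher secants are non-defective. Several questions remain.

\medskip\noindent
\textbf{Removing the error term.} Our constant $K(q,\eps)$ comes from Ramsey's theorem and is very large, so Theorem~\ref{thm:main} is an asymptotic statement. We do not know whether it holds with $\eps=0$ and no condition on $N/D$. For $q=2$, this would say that $4rD\le N$ always implies $r\le\rho$.

\medskip\noindent
\textbf{The remaining range.} We have not classified the defective mixtures with $r$ above the threshold of Theorem~\ref{thm:main}. For graphs without edges, such a classification is the subject of the conjecture of Abo, Ottaviani and Peterson \cite{AOP}. Example~\ref{ex:sharp} shows that other graphs contribute defective families as well.

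\medskip\noindent
\textbf{Hierarchical models.} A uniform constant is special to graphical models. Take $k\ge2$ binary variables with all interactions except the one of order $k$, together with an independent variable with $m$ states. The rank bound of Example~\ref{ex:sharp} shows that the third mixture is defective for large $m$, although $N/D\to2^k$. It would be interesting to find the optimal constant in terms of the sizes of the minimal non-faces of the underlying complex.

\end{document}
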